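\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\cF}{\mathcal F}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Counting horseshoe braid types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smale's horseshoe has about $2^n/n$ orbits of period $n$. It is shown that the number of distinct braid types among them is of order $2^n/n^{3/2}$. The count rests on a solution of the braid equivalence problem for all but a vanishing proportion of orbits: the orbits sharing the braid type of a typical orbit are exactly those obtained from it by successively changing symbols at {\em exposed} positions.
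\end{abstract}

\maketitle

\section{Introduction}

The {\em braid type} of a periodic orbit of a disk homeomorphism is the isotopy class of the homeomorphism relative to the orbit, up to change of coordinates~\cite{Boy}. It is constant when the orbit is continued through a family of maps, and it forces the presence of other periodic orbits.

The periodic orbits of Smale's horseshoe are labelled by cyclic words in the symbols $0$ and $1$. The {\em braid equivalence problem} asks which words give the same braid type. Any one pair can be tested by an algorithm, but this does not reveal what the equivalence classes look like, or how many there are.

The answer is known in special cases. Holmes and Williams~\cite{HW} identified the orbits of finite order type, and Hall~\cite{Ha94} determined the classes of a family of pseudo-Anosov orbits. De Carvalho and Hall~\cite{dCH03} showed that changing two particular symbols preserves braid type, so that the orbits fall into groups of at most four. They also found infinite families in which these groups are entire classes~\cite{dCH04,dCH10}. Two mechanisms producing equivalent pairs are given in~\cite{dCHH}, where they are used to explain features of the H\'enon parameter plane, and Collins~\cite{Col} computed the corresponding relation for short homoclinic orbits. The families whose classes have been determined contain a vanishing proportion of all orbits.

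In this paper the problem is solved for a proportion of the period $n$ orbits which tends to $1$ (Theorem~\ref{thm:class}); the exceptional orbits are not classified. The number of braid types of period $n$ is determined up to a constant factor (Theorem~\ref{thm:count}). It is of order $2^n/n^{3/2}$, so that the known groups of four are typically small parts of much larger classes.

The main step is to recover a word from its braid type. A long typical orbit forces certain {\em test orbits} of still longer period, and its linking numbers with their points can be decoded to give nearly all of its symbols. The remaining symbols are controlled by the linking numbers of the orbit with itself, which are the relative rotation rates of~\cite{SG}. The test orbits are shown to persist by the method of~\cite{Ha94,dCH10}, in which linking numbers are used to verify the hypotheses of the Asimov--Franks theorem.

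\bigskip

Background material is given in Section~\ref{sec:back}, and the results are stated in Section~\ref{sec:results}. Section~\ref{sec:tools} contains the topological tools. The classification is proved in Section~\ref{sec:class} and the count in Section~\ref{sec:count}. Two applications follow in Section~\ref{sec:app}:
\begin{itemize}
\item almost no decoration is lone in the sense of~\cite{dCH10}; and
\item almost no orbit has the braid type of its time reversal.
\end{itemize}

\section{Horseshoe braids: pasts and futures}
\label{sec:back}

\subsection{The horseshoe and the unimodal order}
\label{sec:model}
Let $S=[-1,1]^2$ lie inside a large disk $D^2$. The horseshoe $F:D^2\to D^2$ is given on two vertical strips of $S$ by
\[F(u,v)=\big(2-3\epsilon u,\ \epsilon(2-v)/3\big)\qquad(\epsilon=\pm1,\ \ 1/3\le\epsilon u\le1).\]
It takes the middle third of the horizontal segment at height $v$ to the semicircle of radius $(2-v)/3$ about $(1,0)$, to the right of $S$. Apart from some fixed points, all periodic points lie in the Cantor set $\Lambda$ of points whose orbits stay in $S$. Points of $\Lambda$ are identified with their itineraries in $\{0,1\}^\Z$, the left strip having symbol $0$. Then $F$ acts as the shift, $(\sigma x)_t=x_{t+1}$.

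The {\em unimodal order} on one-sided sequences is defined by $s\prec s'$ if $s_0\ldots s_i$ contains an even number of $1$s, where $i$ is the first place at which $s$ and $s'$ differ. The coordinates $u$ and $v$ of $x\in\Lambda$ are increasing functions of $x_0x_1\ldots$ and of $x_{-1}x_{-2}\ldots$ respectively. The following facts will be used without comment.
\begin{itemize}
\item Sequences beginning with $10^k$ are greater than all others, and those beginning with $0^k$ are smaller than all others.
\item $s\succ1^\infty$ if and only if $s$ begins with $1^i0$ for some odd $i$.
\item $0f\prec s\prec 1f$ if and only if $\sigma s\succ f$.
\end{itemize}

\subsection{Notation}
A {\em word} is a periodic point of $\Lambda$, and a {\em block} is a finite string of symbols. ``Period'' means least period, and positions in a word are taken modulo its period unless a multiple of the period is specified. The symbol $*$ stands for either $0$ or $1$. The {\em past} and {\em future} of position $t$ of $x$ are
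\[p_t(x)=x_{t-1}x_{t-2}\ldots,\qquad f_t(x)=x_{t+1}x_{t+2}\ldots.\]
One position {\em dominates} another, in the same word or a different one, if it has both a greater past and a greater future. To {\em flip} a position is to change its symbol in every period.

A {\em run} is a maximal non-empty block of $0$s. If it occupies $[t+2,t+k+1]$, then its left and right {\em flanks} are $t$ and $t+k+3$: they are the starred positions in $*10^k1*$.

\subsection{Braid types}
An {\em equivalence} $\theta:X\to X'$ between finite invariant subsets of $\Lambda$ is the restriction of an orientation-preserving homeomorphism $h$ of $D^2$ such that $h(X)=X'$ and $h^{-1}Fh$ is isotopic to $F$ rel.\ $X$. Equivalences commute with $\sigma$, and $\sigma\theta$ is an equivalence whenever $\theta$ is. Two orbits have the same {\em braid type} if there is an equivalence between them.

One known family of classes will be needed.

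\begin{thm}[de Carvalho and Hall]
\label{thm:lone}
Let $k\ge3$ and $M\ge5$. The four orbits obtained by repeating $10^k1*1^{M-4}*$ have the same braid type. It is pseudo-Anosov, and no other horseshoe orbit has it.
\end{thm}

These are the orbits of height $1/(k+1)$ and decoration $1^{M-4}$. The case of even $M$ is contained in \cite[Lemma~17 and Corollary~18]{dCH04}, and that of odd $M$ in \cite[\S6.3]{dCH10}.

\section{Statement of results}
\label{sec:results}

\begin{defn}
A position of a word is {\em exposed} if no position of the same word dominates it.
\end{defn}

Thus the exposed positions are the corners of the staircase which the orbit draws in the symbol plane of~\cite{CGP}.

\begin{thm}
\label{thm:class}
The following holds for all but a proportion $n^{-1/2+o(1)}$ of the period $n$ horseshoe orbits $P$. A horseshoe orbit $Q$ has the braid type of $P$ if and only if a word of $Q$ can be obtained from a word of $P$ by a sequence of flips, each at a position which is exposed when it is flipped.
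\end{thm}

\begin{thm}
\label{thm:count}
There is a constant $C$ such that the number $T_n$ of braid types of period $n$ horseshoe orbits satisfies
\[C^{-1}\,\frac{2^n}{n^{3/2}}\le T_n\le C\,\frac{2^n}{n^{3/2}}\qquad\text{for all }n\ge1.\]
\end{thm}

The exponent has a simple heuristic explanation. If the $n$ pairs $(p_t,f_t)$ were independent, then the number $K$ of exposed positions would be distributed as the number of records in a random permutation. Classes would have about $2^K$ members, and $\E\,2^{-K}=\prod_{i\le n}(1-\frac1{2i})\sim(\pi n)^{-1/2}$. In reality the two flanks of a run are dependent, and Section~\ref{sec:count} shows that this costs only a constant factor.

\begin{remark}
Some orbits must be excluded from Theorem~\ref{thm:class}. In the word with repeating block $0^k1^7$, where $k\ge3$, the middle $1$ is exposed. Flipping it changes the braid type, by Theorem~\ref{thm:lone}.
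\end{remark}

\section{Linking numbers, the Asimov--Franks theorem, and flips}
\label{sec:tools}

\subsection{Linking numbers}
Let $x\ne y$ be periodic points of an orientation-preserving homeomorphism $g$ of $D^2$. Their {\em linking number} $\lk(x,y)$ is the average number of turns per iterate which they make about each other under an isotopy from the identity to $g$. It is well defined modulo $\Z$, and is invariant under orientation-preserving conjugacy and under deformation of $(g,x,y)$.

Under the standard isotopy to $F$, the strands of two points cross once if $F$ reverses their horizontal order, and do not cross otherwise. All crossings have the same sign~\cite{HW}. So, with the appropriate sign convention, the linking numbers of $F$ are real numbers in $[0,1/2]$, and {\em equivalences preserve them}.

Let $x\neq y$ be words fixed by $\sigma^N$, and write $\delta_t=x_t-y_t$. If $\delta_t\ne0$, let $t^+$ be the next position at which $\delta$ is non-zero, and let $\nu(t,t^+)$ be the number of $1$s strictly between $t$ and $t^+$. Then
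\begin{equation}
\label{eq:lk}
4N\lk(x,y)=\sum_{t\in\Z/N}(x_t+y_t)-\sum_{t\in\Z/N,\ \delta_t\ne0}\delta_t\delta_{t^+}(-1)^{\nu(t,t^+)}.
\end{equation}
To see this, note that the left side is twice the number of crossings. If $\delta_t=0$, there is a crossing at time $t$ exactly when $x_t=1$. Otherwise the horizontal order has sign $\delta_t$ at time $t$, and sign $\delta_{t^+}(-1)^{\nu(t,t^+)}$ at time $t+1$.

The next lemma is a pointwise form of the count of points in disks made in \cite[\S5.2]{dCH10}.

\begin{lem}
\label{lem:link}
Let $x,z,z'$ be distinct words fixed by $\sigma^N$. Suppose that $z$ and $z'$ differ only at position $t$ modulo $N$, with $z_t=0$. Then $N(\lk(x,z')-\lk(x,z))$ is $1$ if position $t$ of $x$ dominates position $t$ of $z$, and is $0$ otherwise.
\end{lem}

\begin{proof}
Let $\phi=1$ if $f_t(x)\succ f_t(z)$, and $\phi=-1$ otherwise. Define $\psi$ similarly using pasts. These signs are decided within one period, so they are the same for $z'$. In~\eqref{eq:lk}, the terms which involve position $t$ add up to $2x_t-(-1)^{x_t}\phi\psi$ if the two words agree at $t$, and to $1+(-1)^{x_t}(\phi+\psi)$ if they do not. For either value of $x_t$, the sum for $z'$ exceeds the sum for $z$ by $(1+\phi)(1+\psi)$.
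\end{proof}

For an orbit $Y$ and a word $z\notin Y$, write $\Lk(Y,z)=\sum_{y\in Y}\lk(y,z)$. This depends only on the orbit of $z$. Suppose that the points of $Y$ are fixed by $\sigma^N$. By Lemma~\ref{lem:link}, flipping a position of $z$ from $0$ to $1$ never decreases $\Lk(Y,z)$, and increases it exactly when some position of $Y$ dominates the flipped one.

\subsection{Extending equivalences}
Let $X\subset\Lambda$ be a finite invariant set, and let $z$ be a word of period $m\ge2$. A pair $(y,g)$ is {\em connected} to $(z,F)$ if there are an isotopy $F_s$ from $F$ to $g$ rel.\ $X$, and a path $z_s$ from $z$ to $y$, such that $z_s$ has period $m$ under $F_s$ for all $s$. The following theorem is from~\cite{AF,Ha91}; see also~\cite{Boy} and \cite[\S4.2]{dCH10}.

\begin{thm}[Asimov--Franks, Hall]
\label{thm:AF}
Suppose that
\begin{enumerate}[i)]
\item no pair $(y,g)$ connected to $(z,F)$ has $y\in X$;
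\item if pairs $(y_i,g_i)$ connected to $(z,F)$ converge to $(y,g)$, where $g$ is a homeomorphism, then $y$ has period $m$ under $g$; and
\item the indices under $F^m$ of the points $y$ for which $(y,F)$ is connected to $(z,F)$ have non-zero sum.
\end{enumerate}
Then for every $g$ isotopic to $F$ rel.\ $X$, some pair $(y,g)$ is connected to $(z,F)$.
\end{thm}

\begin{lem}
\label{lem:extend}
Let $\theta:X\to X'$ be an equivalence. Suppose that no orbit in $X$ has the braid type of $z$, and that
\begin{enumerate}[a)]
\item every word $y$ with the braid type of $z$, and with $\lk(x,y)=\lk(x,z)$ for all $x\in X$, lies on the orbit of $z$; and
\item for each proper divisor $m'$ of $m$, either $m'>1$ and $z$ has pseudo-Anosov type, or $\lk(x,\sigma^{m'}z)\ne\lk(x,z)$ for some $x\in X$ whose period is not $m'$.
\end{enumerate}
Then $\theta$ extends to an equivalence defined on the union of $X$ and the orbit of $z$.
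\end{lem}

\begin{proof}
Connection preserves braid type, which gives~i). It therefore also preserves linking numbers with points of $X$. So a) gives~iii), since the points of one orbit all have the same index $\pm1$.

Suppose that ii) fails, so that $y$ has period $m'<m$. If $m'>1$, then for large $i$ the orbit of $y_i$ lies in $m'$ small disks which are permuted up to isotopy, so its braid type is reducible. If $x\in X$ does not have period $m'$, then it is not on the orbit of $y$. By continuity, $y_i$ and $g_i^{m'}(y_i)$ then have the same linking number with $x$ for large $i$. This contradicts~b).

Let $h$ induce $\theta$, and apply Theorem~\ref{thm:AF} to $g=h^{-1}Fh$. Extend the motion of the orbit of $z_s$ to an ambient isotopy rel.\ $X$, ending at $h'$. Then $hh'$ induces the required equivalence.
\end{proof}

\subsection{Flips which preserve braid type}
Particular cases of the next lemma, in which the flipped position has the greatest past or the greatest future, are in~\cite{dCH03}; related constructions are in~\cite{dCHH}.

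\begin{lem}
\label{lem:flip}
Let $a$ and $a'$ be period $n$ words which differ only at position $0$. Suppose that for each $i\ne0$, either $f_i\prec f_0$ in both words, or $p_i\prec p_0$ in both words. Then $a$ and $a'$ have the same braid type.
\end{lem}

\begin{proof}
Put $\epsilon_i=2a_i-1$ for $i\ne0$, and let $\epsilon_0=\tau$ vary in $[-1,1]$. The equations
\[u_i=\epsilon_i(2-u_{i+1})/3,\qquad v_{i+1}=\epsilon_i(2-v_i)/3\qquad(i\in\Z/n)\]
have a unique solution $z_i=(u_i,v_i)\in S$, which is continuous in $\tau$. It satisfies $F(z_i)=z_{i+1}$ for $i\ne0$, and at $\tau=\pm1$ it gives the two orbits.

The $u_i$ are affine functions of $u_0$, with coefficients independent of $\tau$. Moreover $u_0=\tau(A-Bu_0)$ for constants $A>0$ and $|B|<1$, so $u_0$ is monotone in $\tau$. The same applies to the $v_i$ as functions of $v_1$. Hence the hypothesis, which concerns $\tau=\pm1$, implies that for all $\tau$ and all $i\neq0$,
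\begin{equation}
\label{eq:out}
u_{i+1}<u_1\quad\text{or}\quad v_i<v_0.
\end{equation}

Let $\eta=(2-v_0)/3$. Let $\Delta_\tau$ be the convex union of $[u_1,1]\times[-\eta,\eta]$ and the right half-disk of radius $\eta$ about $(1,0)$. It contains $z_1$ and $F(z_0)$. By~\eqref{eq:out} it contains none of $z_2,\ldots,z_n$. Since $z_i=F^{i-1}(z_1)$ for $1\le i\le n$, it follows that the $z_i$ are distinct.

Let $g_\tau$ push $F(z_0)$ to $z_1$ along the straight segment between them. It can be chosen to fix $z_2,\ldots,z_n$, to be continuous in $\tau$, and to be the identity for $\tau=\pm1$. Then the $z_i$ form a continuously varying period $n$ orbit of $g_\tau F$, whose braid type is constant.
\end{proof}

\section{Proof of the classification theorem}
\label{sec:class}

From now on $n$ is large, and
\[\ell=\log_2n,\qquad H=\lfloor\ell-3\log_2\ell\rfloor,\qquad L=H+10.\]
Non-integer lengths are rounded up. Probabilities refer to a uniformly random $a\in\{0,1\}^{\Z/n}$, and distances are measured in $\Z/n$.

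\subsection{Regular words}
Let $j_t$ and $k_t$ be the largest integers such that $p_t$ begins with $10^{j_t}$ and $f_t$ begins with $10^{k_t}$, each taken to be $0$ if there is no such integer. Position $t$ is {\em high} if $j_t+k_t\ge H$. This depends only on the symbols within distance $H+2$ of $t$, and has probability $q=\ell^{O(1)}/n$. A position which dominates a high position is high.

\begin{defn}
The word $a$ is {\em regular} if
\begin{enumerate}[(R1)]
\item it contains every block of length $H+30$;
\item no block of length $3\ell$ occurs at two different positions;
\item no interval of length $100\ell$ contains ten or fewer disjoint blocks of $0$s with total length at least $5\ell/3$; and
\item if $s,t,s',t'$ are high and $s-t=s'-t'$, then $t$ is within distance $40\ell$ of $s$ or of $t'$.
\end{enumerate}
\end{defn}

\begin{lem}
\label{lem:regprob}
The probability that $a$ is not regular is $O(n^{-3/5})$.
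\end{lem}

\begin{proof}
Divide $\Z/n$ into disjoint intervals of length $H+30$. A given block occupies none of them with probability $e^{-\Omega(\ell^2)}$, which deals with (R1). Union bounds give failure probabilities at most $n^22^{-3\ell}$ for (R2) and $n\ell^{O(1)}2^{-5\ell/3}$ for (R3).

In a quadruple violating (R4), only the pairs $\{s,t'\}$ and $\{t,s'\}$ can be within distance $40\ell$. According as none, one or both of them are, the expected number of such quadruples is $O(n^3q^4)$, $O(\ell n^2q^3)$ or $O(\ell^2nq^2)$.
\end{proof}

For the rest of this section $a$ is regular. A {\em modification} of $a$ is a word obtained by flipping some of its high positions.

\begin{lem}
\label{lem:cluster}
\mbox{}
\begin{enumerate}[a)]
\item Two high positions within distance $40\ell$ are the flanks of one run, of length less than $2\ell$. So the high positions form {\em clusters} of one or two elements, which are more than $40\ell$ apart.
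\item All modifications have the same high positions, with the same $j_t$ and $k_t$.
\item If $c,c'$ are modifications and $s\ne t$, then $f_s(c)$ and $f_t(c')$ differ within $16\ell$ symbols, and likewise for pasts. In particular, distinct modifications lie on distinct orbits of period $n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $c$ differ from $a$ in at most six places in each interval of length $100\ell$. By (R3), any four or fewer runs of $c$ in such an interval have total length less than $5\ell/3+6$. The runs flanked by two high positions of $c$ have total length at least $2H$, counted with multiplicity. So if the two positions are within distance $40\ell$, they flank a common run. Taking $c=a$ proves a), and shows that the same conclusion holds in every modification.

For b), flip high positions $t$ one at a time. Suppose that $s\ne t$ is high either before or after the flip. The symbols which determine $j_s$ and $k_s$ lie in $[s-j_s-2,s+k_s+2]$. If $t$ were in this interval, then $s$ and $t$ would flank a common run. Thus $t$ would be $s-j_s-3$ or $s+k_s+3$, a contradiction.

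For c), an agreement of length $16\ell$ would involve at most four flipped symbols, and so would contain an agreement forbidden by (R2).
\end{proof}

The following is the precise form of the classification. Its proof occupies Sections~\ref{sec:tests}--\ref{sec:self}.

\begin{thm}
\label{thm:rigid}
Let $a$ be regular.
\begin{enumerate}[a)]
\item Every orbit with the braid type of $a$ contains a word obtained from $a$ by successive flips of high positions, none of which is dominated, when it is flipped, by a position in another cluster.
\item Let two modifications differ only at a position $t$ which is exposed in both. Then they have the same braid type.
\end{enumerate}
\end{thm}

Part b) follows from Lemma~\ref{lem:flip}. Indeed, by Lemma~\ref{lem:cluster}~c), the symbol at $t$ affects at most one of the two comparisons between $t$ and any other position.

For part a), let $P$ be the orbit of $a$, and let $\theta:P\to Q$ be an equivalence.

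\subsection{Test orbits}
\label{sec:tests}
Let $z^k$ be the word of period $4n$ with $0$s at positions $1,\ldots,k$ and $1$s elsewhere, and let $Z^k$ be its orbit. Its four {\em variants} are obtained by choosing the symbols at the flanks of its run. By Theorem~\ref{thm:lone}, their orbits are exactly those with the braid type of $z^k$.

\begin{lem}
\label{lem:base}
After being composed with a power of $\sigma$, the equivalence $\theta$ extends to an equivalence on $P\cup Z$ which is the identity on $Z=Z^L\cup Z^{L+1}$.
\end{lem}

\begin{proof}
Let $L'$ be the odd member of $\{L+5,L+6\}$. Lemma~\ref{lem:extend} will be applied to $z^{L'}$, $z^L$ and $z^{L+1}$ in turn.

Consider first its condition b). Each of these words $z^k$ is pseudo-Anosov, so it is enough to show that $\lk(x,z^k)$ is not constant for $x\in P$. Obtain $z^k$ from the fixed point $\overline1$ by flipping positions $1,\ldots,k$ in turn, and use Lemma~\ref{lem:link}. If $x$ vanishes on $[2,k+1]$, then $\lk(x,z^k)=\lk(x,\overline1)$. If $p_1(x)$ and $f_1(x)$ both begin with $10$, then $\lk(x,z^k)<\lk(x,\overline1)$. Both cases occur by (R1), and $\lk(x,\overline1)$ is constant on $P$.

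By (R1), $a$ contains $01010^{L+7}$ and its reverse. So both flanks of each variant of $z^{L'}$ are dominated by positions of $a$. Hence $\Lk(P,\cdot)$ is strictly greater for $z^{L'}$ than for its other variants. This gives condition a), so $\theta$ extends to $Z^{L'}$, and takes it to the orbit of some variant.

Now let $k\in\{L,L+1\}$, and put $M=4n-L'$, which is odd. In a variant of $z^{L'}$, the past of the left flank begins with $1^{M-4}0$ or $1^{M-2}0$. In a variant of $z^k$ it begins with $1^M$. So the former flank dominates the latter, and similarly for the right flanks. On the other hand, the runs of the variants of $z^k$ are too short for any of their positions to dominate a flank of the run of $z^{L'}$.

It follows that $\Lk$ between a variant of $z^{L'}$ and a variant of $z^k$ is independent of the first, and is greatest exactly when the second is $z^k$. This gives condition a) for $z^k$, and also shows that the extension takes $Z^k$ to itself.

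Compose $\theta$ with a power of $\sigma$ so that it fixes $z^L$, and write $\theta(z^{L+1})=\sigma^sz^{L+1}$. The function $d\mapsto16n\lk(\sigma^dz^L,z^{L+1})$ on $\Z/4n$ is then invariant under translation by $s$. By~\eqref{eq:lk}, it equals $8n-4L$ whenever the two runs are disjoint: the two terms from the gaps between the runs cancel, since these gaps have odd total length. At $d=0$ it is at least $8n-2L-2$. So it is constant on an interval of length greater than $2n$, but is not constant. Hence $s=0$ in $\Z/4n$.
\end{proof}

Write $b=\theta(a)$ for this normalized $\theta$.

\subsection{Reading the symbols}
For a non-constant word $x$, define
\[E(x)=\{t: p_t\succ0^L1^\infty,\ f_t\succ1^\infty\},\qquad E'(x)=\{t:p_t\succ1^\infty,\ f_t\succ0^L1^\infty\}.\]
The words $\sigma^{L+1}z^L$ and $\sigma^{L+1}z^{L+1}$ differ only at position $0$, as do $z^L$ and $\sigma z^{L+1}$. Apply Lemma~\ref{lem:link} to these two pairs. If $\sigma^{2n}x=x$, so that $x$ does not contain $1^{2n}$, this shows that {\em the linking numbers of $x$ with the points of $Z$ determine $E(x)$ and $E'(x)$}. In particular, these sets are the same for $a$ and $b$.

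\begin{lem}
\label{lem:decode}
Let $x$ and $y$ be non-constant words with the same sets $E$ and $E'$. Suppose that $x$ contains no block $0^{L-2}w0^{L-2}$ with $w$ of length at most $5$.
\begin{enumerate}[a)]
\item If $y$ vanishes on $[i,i']$, then $x$ vanishes on $[i+1,i'-1]$.
\item If $x_t\ne y_t$, then either $p_t(x)$ and $f_t(x)$ both exceed $1^\infty$, or one of them begins with $10^{L-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
In any word, $f_{t-1}\succ1^\infty$ if and only if the symbol at $t$ is $1$ and $f_t\prec1^\infty$. Also, if $f_t\succ1^\infty$, then $t\in E$ unless $p_t$ begins with $0^L$. The mirror statements hold for $E'$.

For a), suppose that $x_t=1$ but $y$ vanishes on $[t-1,t+1]$. Then neither $t-1$ nor $t$ is in $E$, although one of $f_{t-1}(x)$ and $f_t(x)$ exceeds $1^\infty$. So $x$ vanishes on $[t-L,t-2]$. By symmetry it vanishes on $[t+2,t+L]$, contrary to hypothesis.

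For b), let $c$ be whichever of $x$ and $y$ has a $1$ at $t$. Since the other has a $0$, we have $t-1\notin E$ and $t+1\notin E'$. If $p_t(c)$ and $f_t(c)$ both exceed $1^\infty$, then $t\in E\cap E'$, which gives the first alternative.

By symmetry, it remains to treat the case $f_t(c)\prec1^\infty$. Then $f_{t-1}(c)\succ1^\infty$, so $c$ vanishes on $[t-L-1,t-2]$. By a), $x$ vanishes on $[t-L,t-3]$. By a) and the hypothesis, neither $f_t(c)$ nor $f_{t+1}(c)$ begins with $0^L$. If $c_{t-1}$ were $0$, then $t+1$ would be in $E'$. So $c_{t-1}=1$, and hence $t\in E'$. Thus $p_t(x)\succ1^\infty$. Since $x$ vanishes on $[t-L,t-3]$, the sequence $p_t(x)$ begins with $10^{L-1}$.
\end{proof}

The symbols left undetermined by this lemma are read using a second family of test orbits.

\begin{lem}
\label{lem:second}
Let $j,k\ge3$, with $j+k$ odd and at most $H+6$. Then the set
\[\{t:p_t\succ0^j1^\infty,\ f_t\succ010^k1^\infty\}\]
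is the same for $a$ and $b$.
\end{lem}

\begin{proof}
Let $y^0$, $y^1$, $y^2$ be the words of period $2n$ which have the blocks
\[0^j0010^k,\qquad0^j1010^k,\qquad0^j1110^k\]
at the same location, and $1$s elsewhere. The number of padding $1$s is even. So the only position in any of these words whose past and future both exceed $1^\infty$ is the position at which $y^1$ and $y^2$ differ. Their runs are shorter than $L-2$.

Let $y$ be a word of period $2n$ having the same linking numbers with the points of $Z$ as $y^i$. By Lemma~\ref{lem:decode}~b), $y=y^0$ if $i=0$, and $y\in\{y^1,y^2\}$ otherwise. Applied to the shifts of $y^i$, this gives condition b) of Lemma~\ref{lem:extend} for $X=P\cup Z$. By (R1), $a$ contains $0^{j+1}1010^{k+1}$, so
\[\Lk(P,y^2)>\Lk(P,y^1).\]
This gives condition a). Hence $\theta$ extends to each $y^i$ separately, with $\theta(y^0)=y^0$ and $\theta(y^1),\theta(y^2)\in\{y^1,y^2\}$.

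Now $\Lk(Q,\theta(y^2))>\Lk(Q,\theta(y^1))$, whereas $\Lk(Q,y^2)\ge\Lk(Q,y^1)$. So $\theta(y^1)=y^1$. Thus $\sigma^ta$ and $\sigma^tb$ have the same linking numbers with $y^0$ and with $y^1$, for every $t$. Apply Lemma~\ref{lem:link} to the pair $y^0,y^1$, noting that neither $a$ nor $b$ contains $1^n$.
\end{proof}

\begin{lem}
\label{lem:mod}
The word $b$ is a modification of $a$.
\end{lem}

\begin{proof}
By (R3), Lemma~\ref{lem:decode} applies with $x=a$ and $y=b$. Suppose that $a_t\ne b_t$ and that $t$ is not high in $a$. Then $p_t(a)$ and $f_t(a)$ exceed $1^\infty$. Let $k=k_t+3$, and choose $j\in\{j_t+3,j_t+4\}$ with $j+k$ odd.

If either $a$ or $b$ vanished on $[t-j-1,t-2]$, then $a$ would vanish on $[t-j,t-3]$. Since $p_t(a)\succ1^\infty$, this would give $j_t\ge j-1$. So in neither word does $p_{t-1}$ begin with $0^j$. Similarly, in neither word does $f_t$ begin with $10^k$.

Therefore, in each word, $t-1$ belongs to the set of Lemma~\ref{lem:second} if and only if the symbol at $t$ is $1$. So $a_t=b_t$, a contradiction.
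\end{proof}

\subsection{Self-linking}
\label{sec:self}
For a modification $c$, and for $d$ at distance more than $40\ell$ from $0$, put $\Gamma_d(c)=n\lk(c,\sigma^dc)$. Since $\theta$ is an equivalence, $\Gamma_d(a)=\Gamma_d(b)$. Applying Lemma~\ref{lem:link} once to each strand, and using Lemma~\ref{lem:cluster}~c), gives the following rule.

\smallskip
\noindent$(\dagger)$ {\em Flipping a high position $t$ from $0$ to $1$ increases $\Gamma_d$ by the number of the positions $t\pm d$ which dominate $t$.}
\smallskip

Let $s$ and $t$ be high positions in different clusters. By Lemma~\ref{lem:cluster}, the comparison of $f_s$ with $f_t$ can vary between modifications only through positions to the right of $s$ and $t$ in their own clusters. Suppose that $t'=t+k+3$ is such a position, so that $f_t=10^k1c_{t'}f_{t'}$. Flipping $t'$ changes the comparison exactly when $f_s$ lies between the two values of $f_t$, that is, when
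\[f_s=10^k1*f_{s'}\quad\text{with}\quad f_{s'}\succ f_{t'},\qquad\text{where }s'=s+k+3.\]
In this case $s'$ is high. So the comparison of $f_s$ with $f_t$ is constant unless $s$ and $t$ are the left members of two-element clusters whose runs have equal length. The mirror statement holds for pasts.

By $(\dagger)$, $\Gamma_d$ is constant unless some high positions differ by $d$. In that case (R4) leaves two possibilities.

If exactly one pair $\{s,t\}$ differs by $d$, then both of its comparisons are constant. So $\Gamma_d$ is equal, up to a constant, to $c_t$, to $c_s$, or to $0$.

Otherwise there are two pairs $\{s,t\}$ and $\{s',t'\}$, where $s,s'$ and $t,t'$ are the left and right flanks of two runs of the same length. The comparisons of $p_s$ with $p_t$, and of $f_{s'}$ with $f_{t'}$, are constant. Name the clusters so that $p_s\succ p_t$. Then $t$ never dominates $s$, and $p_{s'}$ lies between the two values of $p_{t'}$.
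\begin{itemize}
\item Suppose that $f_{s'}\succ f_{t'}$. Then $t'$ never dominates $s'$, while $s$ dominates $t$ exactly when $c_{t'}=0$, and $s'$ dominates $t'$ exactly when $c_t=0$. So $\Gamma_d$ is a constant plus $\max(c_t,c_{t'})$.
\item Suppose that $f_{s'}\prec f_{t'}$. Then $s'$ never dominates $t'$, while $s$ dominates $t$ exactly when $c_{s'}=1$, and $t'$ dominates $s'$ exactly when $c_t=1$. So $\Gamma_d$ is a constant plus $c_tc_{s'}$.
\end{itemize}

Put $\xi_t=1-c_t$ if $t$ is the left member of a two-element cluster, and $\xi_t=c_t$ for the other high positions. Each equation $\Gamma_d(c)=\Gamma_d(a)$ is then vacuous, or prescribes some of the variables, or has one of the forms
\[\xi_t\le\xi_{t'},\qquad\qquad\xi_{s'}\le\xi_t\quad(\text{where }f_{s'}\prec f_{t'}).\]
List the two-element clusters in increasing order of the futures of their right members, putting each left member before its partner. Then every inequality says that an earlier variable is at most a later one.

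The coordinatewise maximum of the solutions $a$ and $b$ is again a solution. It can be reached from either of them through solutions, by raising one variable at a time, starting with the last. So $a$ is joined to $b$ by flips which change none of the $\Gamma_d$. By $(\dagger)$, no flipped position is dominated from another cluster. This completes the proof of Theorem~\ref{thm:rigid}.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Suppose that, in some modification of a regular word, one member of a cluster dominates the other. Then the lengths of the three runs flanked by the cluster are in monotone order, so they add up to at least $3H/2$. The probability that $a$ has three such runs is at most $n\ell^{O(1)}2^{-3H/2}=n^{-1/2+o(1)}$. Exclude these words, and those which are not regular.

In a modification of any remaining word, a high position is exposed exactly when it is not dominated from another cluster. This does not depend on its own symbol. A position $t$ which is not high is never exposed, since (R1) provides a high position $s$ with $j_s>j_t$ and $k_s>k_t$. The result now follows from Theorem~\ref{thm:rigid}.
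\end{proof}

\section{Proof of the counting theorem}
\label{sec:count}

Let $\mult(a)$ be the number of orbits with the braid type of $a$. Then $nT_n$ is the sum of $1/\mult(a)$ over all words of period $n$. By Lemma~\ref{lem:regprob}, it is enough to show that
\begin{equation}
\label{eq:goal}
\E\big[1/\mult(a)\,;\ a\text{ regular}\big]\asymp n^{-1/2}.
\end{equation}
Throughout, $C$ denotes an absolute constant which may change from line to line, and $k_0=\lceil\ell/2\rceil$.

\subsection{A model with independent runs}
The {\em label} of a run of length $k$ with flanks $t$ and $t'$ is
\[(k,\alpha,p,\beta,f)=(k,a_t,p_t,a_{t'},f_{t'}).\]
Its left flank has past $p$ and future $10^k1\beta f$. Its right flank has past $10^k1\alpha p$ and future $f$. Labels will also be called runs.

Let $\Psi$ be a finite set of labels. A run of $\Psi$ is a {\em left leader} if its $p$ is greater than that of every longer run. Its left flank is {\em maximal} if no other left flank dominates it; this can only happen for a left leader. The same definitions are made on the right. A length is {\em clean} if no run of that length is both a left and a right leader.

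Let $K^-(\Psi)$ count the maximal flanks of the runs of clean length. Let $K^+(\Psi)$ count these together with both flanks of every run of unclean length. Deleting runs which are not leaders leaves $K^-$ unchanged, and does not increase $K^+$.

Let $\Phi$ be the Poisson process of labels with $N_k$ runs of each length $k\geq 1$. Here the $N_k$ are independent Poisson variables with means $\mu_k=n2^{-k-2}$, and all symbols of $\alpha,p,\beta,f$ are independent and uniform. Let $\Phi_r$ consist of the runs longer than $r$. Their number $M_r$ is Poisson with mean $\mu_r$. Write
\[w_r^\pm=\E\big[2^{-K^\pm(\Phi_r)}\mid(N_k)\big].\]

\begin{lem}
\label{lem:free}
\mbox{}
\begin{enumerate}[a)]
\item Given $(N_k)$, the variables $K^\pm(\Phi_r)$ are independent of the unordered sets of $p$'s and of $f$'s in $\Phi_r$.
\item $\E[(1+M_r)w_r^-]\le C$ and $\E\,w_r^-\le C/\mu_r$.
\item With probability at least $1/2$, both $M_r\le8\mu_r$ and $w_r^+\ge C^{-1}/(1+M_r)$.
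\end{enumerate}
\end{lem}

\begin{proof}
Condition on $(N_k)$. The contribution of length $k$ to $K^\pm$ depends only on the symbols $\alpha,\beta$ of the runs of length $k$, and on the ranks of their $p$'s and $f$'s among the runs of length at least $k$. By the independence of successive relative ranks~\cite{Ren}, these data are independent for different $k$. They are also independent of the two unordered sets. This proves a), and shows that $w_r^\pm$ is a product with one factor for each $k>r$.

Put $\rho_i=\prod_{h=1}^i(1-\frac1{2h})\asymp(1+i)^{-1/2}$. List the runs in decreasing order of $10^k1\beta f$. The left flank of the $h$th run is maximal exactly when its $p$ is a record, and these events are independent with probabilities $1/h$. So the number $X$ of maximal left flanks of length $k$ satisfies
\[\E\,2^{-X}=\gamma_k:=\rho_{M_{k-1}}/\rho_{M_k}.\]
If $i$ is the number of left leaders of length $k$, then likewise $\E[2^{-X}\mid i]=\rho_i$, and so $\E\rho_i=\gamma_k$. Define $X'$ and $i'$ similarly on the right; $i$ and $i'$ are independent.

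Condition on the sets of left and right leaders of length $k$, and suppose that they are disjoint. The pairs $(\alpha,p)$ of the left leaders, and the pairs $(\beta,f)$ of the right leaders, can then be permuted uniformly and independently. The first permutation affects only $X$, and the second only $X'$. So the conditional mean of $2^{-X-X'}$ is $\rho_i\rho_{i'}$.

The length $k$ is unclean with probability at most $\pi_k=N_k/(1+M_k)^2$. Hence the $k$th factor of $w_r^\pm$ differs from $\gamma_k^2$ by at most $\pi_k$. It also lies in $[4^{-N_k},1]$.

Call $k$ {\em steady} if $\mu_k\ge1$, $M_k\ge\mu_k/2$ and $N_k\le2\mu_k$. The probability that this fails is at most $Ce^{-\mu_k/C}$. If $k$ is steady, its factor is $\gamma_k^2(1+O(1/\mu_k))$.

Part b) is trivial if $\mu_r<1$. Otherwise let $k^*$ be the least unsteady length greater than $r$, and put $J=1+M_{k^*-1}$. The product of the $\gamma_k^2$ over $r<k<k^*$ telescopes, giving $w_r^-\le CJ/(1+M_r)$. By the Cauchy--Schwarz inequality,
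\[\E J^2\le\sum_{k:\ \mu_{k-1}\ge1}\E\big[(1+M_{k-1})^2;\ k\text{ unsteady}\big]\le\sum_{k:\ \mu_{k-1}\ge1}C\mu_k^2e^{-\mu_k/C}\le C.\]
Both bounds follow, the second because $\E(1+M_r)^{-2}\le C/\mu_r^2$.

For c), fix a large constant $A$. With probability at least $1/2$, every length with $\mu_k\ge A$ is steady, at most $16A$ runs have other lengths, and $M_r\le8\mu_r$. In that case $w_r^+\ge C^{-1}4^{-16A}\rho_{M_r}^2$.
\end{proof}

\subsection{Peaks}
A run is {\em marked} if one of its flanks is high. A {\em peak} is a marked run of length at most $2\ell$ such that no marked run starting within distance $10\ell$ of its start is longer, or is equally long and to its left. Whether a run is a peak depends only on its {\em truncated} label, in which $p$ and $f$ are cut to $20\ell$ symbols.

In a regular word, each cluster flanks at most three runs, which are joined by blocks $1*1$. Exactly one of them is a peak, namely the leftmost of the longest.

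The {\em reach} of a run is the largest $i$ such that $p$ or $f$ begins either with $10^i$, or with $10^j1*10^i$ for some $j\ge1$. In $\Phi$, a given run has reach at least $i$ with probability at most $C2^{-i}$. In a regular word, the other runs flanked by the cluster of a peak are no longer than the reach of the peak. Similarly, a marked run which is not a peak has reach at least its own length. This last statement uses only (R3) on the block described by the truncated label.

\begin{lem}
\label{lem:mult}
Let $a$ be regular and $r\ge k_0$. Let $\Pi$ be the set of peaks with length greater than $r$ and reach at most $r$.
\begin{enumerate}[a)]
\item If no peak has both length and reach greater than $r$, then $\mult(a)\ge2^{K^-(\Pi)}$.
\item If exactly one peak does, and its cluster is a single position $t_0$ with $j_{t_0}=k_{t_0}=r+1$, then $\mult(a)\le2^{1+K^+(\Pi)}$.
\end{enumerate}
\end{lem}

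\begin{proof}
Each run of $\Pi$ is the only run longer than $r$ flanked by its cluster. Every marked run longer than $r$ is in $\Pi$, apart from the two flanked by $t_0$ in case b).

Let $\cF$ be the set of flanks counted by $K^-(\Pi)$ in case a). In case b), let it consist of $t_0$ and the flanks counted by $K^+(\Pi)$. Let $c$ be a modification which differs from $a$ only on $\cF$, and let $s$ and $t$ be the left flanks of two runs of $\Pi$. By Lemma~\ref{lem:cluster}, the comparison of $p_s$ with $p_t$ is the same in $c$ as in $a$. So is that of $f_s$ with $f_t$ if the runs have different lengths. This also holds if they are both left leaders of the same clean length, since then their right flanks are not in $\cF$. The mirror statements hold for right flanks.

a) Every position of $\cF$ is high. For if the left flank of a run of $\Pi$ of length $k$ is not high, then the block $0^{H-k}1010^{k+1}$ provided by (R1) shows that the run is not a left leader.

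Suppose that a left flank $t\in\cF$ is dominated by $s$ in $c$. Then $s$ is high and $k_s\ge k_t$, so $s$ is the left flank of a run of $\Pi$. Since $p_s\succ p_t$ in $a$, the two runs are left leaders of the same clean length. So $s$ dominates $t$ in $a$, contrary to maximality. Thus all positions of $\cF$ are exposed in every such $c$. By Theorem~\ref{thm:rigid}~b), these $2^{|\cF|}$ words all have the braid type of $a$.

b) By Theorem~\ref{thm:rigid}~a), it is enough to show that each high position $t\notin\cF$ is dominated in $c$ from another cluster. If $j_t,k_t\le r$, then $t_0$ dominates it.

Otherwise $t$ is a non-maximal flank, say the left one, of a run of $\Pi$ of clean length. Either this run is not a left leader, and $t$ is dominated in $a$ by the left flank of a longer run of $\Pi$; or it is a left leader, and $t$ is dominated in $a$ by the left flank of another left leader of the same length. In both cases the domination persists in $c$.
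\end{proof}

The peaks of $a$ will be compared with those of $\Phi$ using \cite[Theorem~2]{AGG}, which states the following. Let $I_\iota$ be indicator variables, each independent of the collection of those outside a {\em neighbourhood} of $\iota$. Then their joint law is within total variation distance $4(b_1+b_2)$ of that of independent Poisson variables with the same means. Here $b_1$ is the sum of $\E I_\iota\,\E I_{\iota'}$ over neighbouring pairs, and $b_2$ is the sum of $\E I_\iota I_{\iota'}$ over distinct neighbouring pairs.

\begin{lem}
\label{lem:couple}
The word $a$ and the process $\Phi$ can be coupled so that, outside an event of probability $O(n^{-3/5})$,
\begin{enumerate}[a)]
\item $a$ is regular, and its peaks have the same truncated labels as those of $\Phi$;
\item no truncated label in $\Phi$ violates {\rm(R3)}, and all comparisons between runs of $\Phi$ are decided by truncated labels; and
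\item every left leader of $\Phi_{k_0}$ has a high left flank, and similarly on the right.
\end{enumerate}
\end{lem}

\begin{proof}
Use one indicator for each starting position and each truncated label of a peak, with neighbourhoods of radius $100\ell$. A peak starts at a given position with probability at most $2q$, so $b_1=O(n\ell q^2)$. Distinct peaks start more than $10\ell$ apart, and each has a high position within $2\ell+3$ of its start. So $b_2=O(n\ell^3q^2)$. Both are $\ell^{O(1)}/n$. Together with Lemma~\ref{lem:regprob}, this gives a). Part b) follows from union bounds, as in that lemma.

For c), only lengths $k<H$ matter. The number of runs longer than $k$ whose $p$ begins with $10^{H-k}$ is Poisson with mean $n2^{-H-3}\ge\ell^3/8$. If there is such a run, then every left leader of length $k$ has a high left flank.
\end{proof}

The exceptional event will be used $O(\ell)$ times, and so contributes $o(n^{-1/2})$ in total. It is ignored below.

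\subsection{The upper bound}
Let $\kappa$ be the least $r\ge k_0$ such that no peak has both length and reach greater than $r$. Thus $\kappa\le2\ell+1$. Let $\Pi_r$ be the set of peaks of $\Phi$ longer than $r$. By Lemma~\ref{lem:mult}~a), the left side of~\eqref{eq:goal} is at most
\[\sum_{r\ge k_0}\E\big[2^{-K^-(\Pi_r)};\ \kappa=r\big].\]

The marked runs of $\Phi_r$ which are not peaks form a Poisson process independent of the peaks. Its mean size is at most $C\sum_{k>r}\mu_k2^{-k}+o(1)\le C$, so it is empty with probability at least $C^{-1}$. When it is empty, $\Pi_r$ is obtained from $\Phi_r$ by deleting unmarked runs, which are not leaders. So $\Pi_r$ can be replaced by $\Phi_r$ in the sum, at the cost of a constant factor.

By Lemma~\ref{lem:free}~b), the term $r=k_0$ is at most $C/\mu_{k_0}\le Cn^{-1/2}$. If $\kappa=r>k_0$, then one of the following holds.
\begin{itemize}
\item Some run of length exactly $r$ has reach at least $r$. This event is independent of $\Phi_r$ and has probability at most $C\mu_r2^{-r}$. It contributes at most $C\mu_r2^{-r}\,\E w_r^-\le C2^{-r}$.
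\item Some run of $\Phi_r$ has reach at least $r$. This event is determined by the unordered sets of $p$'s and $f$'s. By Lemma~\ref{lem:free}~a) and b), it contributes at most $C2^{-r}\,\E[M_rw_r^-]\le C2^{-r}$.
\end{itemize}
Summing over $r$ gives the upper bound in~\eqref{eq:goal}.

\subsection{The lower bound}
Take $r=k_0$ in Lemma~\ref{lem:mult}~b). The peaks of $\Phi$ with both length and reach greater than $k_0$ form a Poisson process independent of $\Pi$, with mean size at most $Cn4^{-k_0}\le C$.

Those of the kind described in that lemma have mean number $(1-o(1))\,n2^{-2k_0-6}\ge C^{-1}$. Indeed, they correspond to the occurrences of $10^{k_0+1}1*10^{k_0+1}1$, apart from a vanishing proportion which have another high position nearby. So the hypothesis of Lemma~\ref{lem:mult}~b) holds with probability at least $C^{-1}$, independently of $\Pi$. The left side of~\eqref{eq:goal} is therefore at least $C^{-1}\,\E\,2^{-K^+(\Pi)}$.

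Let $\mathcal E$ be the event that every run of $\Phi_{k_0}$ has reach at most $k_0$. On $\mathcal E$, every marked run of $\Phi_{k_0}$ belongs to $\Pi$, so $K^+(\Pi)\le K^+(\Phi_{k_0})$. This event is determined by the unordered sets of $p$'s and $f$'s. Its probability given $(N_k)$ is at least $(1-C2^{-k_0})^{M_{k_0}}$, which is bounded below when $M_{k_0}\le8\mu_{k_0}$. By Lemma~\ref{lem:free}~a) and c),
\[\E\,2^{-K^+(\Pi)}\ge C^{-1}/\mu_{k_0}\ge C^{-1}n^{-1/2}.\]
This proves~\eqref{eq:goal}, and hence Theorem~\ref{thm:count} for large $n$. The remaining values of $n$ are covered by increasing $C$. \qed

\section{Applications}
\label{sec:app}

\subsection{Lone decorations}
In the terminology of~\cite{dCH10}, a block $w$ is a {\em lone decoration} if, for each rational height below the scope of $w$, the four orbits with that height and decoration form an entire equivalence class. All that is needed here is the following special case of the definitions. If $w$ does not contain $0^{N-3}$, then the height $1/(N+1)$ is below its scope, and the four orbits are those obtained by repeating $10^N1*w*$.

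A third of the decorations of length at most $5$ are lone, according to computations of Collins reported in~\cite{dCH10}. This does not persist.

\begin{cor}
The proportion of decorations of length $d$ which are lone is $O(d^{-1/4})$.
\end{cor}

\begin{proof}
The proportion containing $0^{N-3}$ is at most $8d2^{-N}$. The lone decorations among the others give distinct braid types of period $d+N+4$. By Theorem~\ref{thm:count}, their proportion is at most $C2^Nd^{-3/2}$. Choose $N$ with $2^N\asymp d^{5/4}$.
\end{proof}

\subsection{Time reversal}
Collins~\cite{Col} found that sufficiently short homoclinic orbits of the horseshoe have the same braid type as their time reversals, and gave longer examples which do not. For periodic orbits, failure is the rule.

\begin{cor}
The proportion of period $n$ horseshoe orbits which have the same braid type as their time reversal is $O(n^{-3/5})$.
\end{cor}

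\begin{proof}
A regular word has at most $n/(20\ell)$ high positions. If it has the braid type of its reversal, then by Lemma~\ref{lem:mod} there is an $s$ such that $a_{s-t}=a_t$ for all other positions $t$. For each $s$, the number of disagreeing pairs $\{t,s-t\}$ is binomial, with at least $n/2-1$ trials and success probability $1/2$. So the probability that such an $s$ exists is exponentially small in $n$. Now apply Lemma~\ref{lem:regprob}.
\end{proof}

\end{document}
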